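\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Statement}{Statement}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\def\R{{\mathbb R}}
\def\la{\lambda}
\def\eps{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\par\smallskip}

\begin{document}

{\bf UDC 517.984}

\begin{center}
{\large\bf On the convergence of band-limited reconstructions\\
in the inverse scattering problem for the Sturm--Liouville\\
operator with a nonsmooth impedance}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

The subject of this paper is the operator
\begin{equation}\label{main}
Ly=-e^{-2u(x)}\bigl(e^{2u(x)}y'\bigr)',\qquad x\in\R,
\end{equation}
where $u$ is real, bounded and compactly supported. It describes waves in a
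layered medium with impedance $e^{2u}$; the variable $x$ is the travel time.
The equation $Ly=k^2y$ has a solution equal to $e^{ikx}+r(k)e^{-ikx}$ to the
left of the support of $u$ and to $T(k)e^{ikx}$ to the right of it. The inverse
problem is to find $u$ from the reflection coefficient $r$.

Only a finite band $|k|\le N$ can be measured. The simplest procedure is to put
$r=0$ outside the band and solve the Marchenko equation exactly. This gives a
function $u_N$, whose linearization at $u=0$ is the partial Fourier integral of
$u$. We ask when $u_N$ converges to $u$.

For smooth media, Chen and Rokhlin \cite{CR} and Duan and Rokhlin \cite{DR}
proved the convergence of band-limited inversion schemes based on trace
formulas. Sylvester, Winebrenner and Gylys-Colwell \cite{SWG,SW} established
well-posedness for $u'\in L_2$. The related problem with finitely many
eigenvalues was studied in \cite{MW,Sav,BMR}, for potentials that correspond to
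$u'\in L_2$ or to smoother $u$. Algorithms for discontinuous coefficients were
given in \cite{An,Bu}. For general rough coefficients the closest work is that
of Poltoratski and Zhang \cite{PZ}. They continue a truncated spectral measure
periodically, prove weak convergence of the reconstructions, and ask in which
metrics such approximations converge. We know of no result on the pointwise
convergence of $u_N$ for general $u$ with less than one derivative. The
difficulty is that $|r(k)|$ can then come exponentially close to $1$, so that
the Marchenko equation is not uniformly invertible as $N\to\infty$.

We prove that $u_N\to u$ uniformly for every $u$ of the H\"older class
$C^\alpha$ \emph{if and only if $\alpha>1/4$}. For the Fourier integral every
$\alpha>0$ suffices, so equiconvergence with it fails at the exponent $1/4$. We
also prove convergence in the mean for all bounded $u$, convergence almost
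everywhere for bounded $u\in W_2^s$ with $s>1/4$, and convergence at the points
of continuity for $u$ of bounded variation. Finally, we show that the analogue
of Carleson's theorem is false for bounded $u$. No smallness of $u$ is assumed
in the convergence results.

\bigskip
{\bf \S 1. Preliminary results.}
\medskip

We write $H^p_\pm$ for the Hardy spaces of the upper and lower half-planes,
$P_-$ for the orthogonal projection onto $H^2_-$, $\mathcal S$ for the Schwartz
class, and $\chi_N$ for the indicator of $[-N,N]$. Constants $C$ are absolute,
and $C_R$ depends only on $R$.

The equation $Ly=k^2y$ is understood as the system
\begin{equation}\label{sys}
y'=ike^{-2u}p,\qquad p'=ike^{2u}y.
\end{equation}
The function $r$ is analytic near $\R$. On $\R$ it satisfies $|r|<1$,
$r(-k)=\overline{r(k)}$ and $r(0)=0$. If $u\in\mathcal S$ and $q=u'$, the
substitution $\psi_{1,2}=\frac12(e^uy\pm e^{-u}p)$ gives the Dirac system
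\begin{equation}\label{dirac}
\psi_1'=iz\psi_1+q\psi_2,\qquad \psi_2'=-iz\psi_2+q\psi_1,
\end{equation}
where the spectral parameter is now called $z$. For $\Im z\ge0$ let
$(B(x,z),A(x,z))$ be the solution with $e^{izx}(B,A)\to(0,1)$ as $x\to-\infty$.
We use the following classical facts. They are usually stated for complex
potentials; the real case follows by symmetry.

\begin{Statement}\label{st1} {\rm(see \cite{BC}, \cite[Part One, Ch. I, II]{FT}.)}
For system \eqref{dirac}, the map $q\mapsto r$ is a bijection of the real
functions in $\mathcal S$ onto the set of $r\in\mathcal S$ with
$r(-k)=\overline{r(k)}$ and $\sup|r|<1$. It is odd, and $r(0)=-\tanh\int q$.
For real $k$ one has $|A|^2-|B|^2=1$ and $|T|^2=1-|r|^2$. For each $x$ the
functions
\begin{equation}\label{hardy}
Ae^{ikx}-1,\quad Be^{ikx},\quad (\bar A+rB)e^{-ikx}-1,\quad(\bar B+rA)e^{-ikx}
\end{equation}
belong to $H_+^2\cap H_+^\infty$. Moreover, $T^{\pm1}\in H^\infty_+$, for
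$\Im z>0$ one has $e^{izx}(B,A)\to(0,1/T(z))$ as $x\to+\infty$, and
\begin{equation}\label{q}
q(x)=-\frac1\pi\int r(k)e^{-ikx}A(x,k)\,dk.
\end{equation}
\end{Statement}

Let $\|\rho\|_\infty<1$, let $\rho$ and $\rho/k$ belong to $L_1\cap L_2$, and put
$\rho_x=\rho e^{-2ikx}$. The Marchenko equation
\begin{equation}\label{mar}
\bar g+P_-[\rho_x(1+g)]=0,\qquad g=g(x,\cdot)\in H_+^2,
\end{equation}
has a unique solution by the contraction principle. Set
$$
E[\rho](x)=1+\frac1{2\pi i}\int\rho_x(k)(1+g(x,k))\frac{dk}k .
$$
If $u\in\mathcal S$, then \eqref{hardy} shows that $g=(A\pm B)e^{ikx}-1$ solves
\eqref{mar} with $\rho=\pm r$. At $k=0$ we have $A\pm B=e^{\pm u}$. Writing $P_-$
as a Cauchy integral, we get $E[\pm r]=e^{\pm u}$. Accordingly, for bounded
compactly supported $u$ the reconstruction is defined by
$$
u_N=\log E[r\chi_N].
$$

\begin{Statement}\label{st2}
Let $\rho_n\to\rho$ almost everywhere. Suppose that the $\rho_n$ vanish outside
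a fixed interval, $\sup_n\|\rho_n\|_\infty<1$ and
$\sup_n\|\rho_n/k\|_\infty<\infty$. Then $E[\rho_n]\to E[\rho]$ locally uniformly.
\end{Statement}

Indeed, \eqref{mar} gives
$\|g_n-g\|_2\le(1-\|\rho_n\|_\infty)^{-1}\|(\rho_n-\rho)(1+g)\|_2$, and the map
$x\mapsto g(x,\cdot)\in L_2$ is continuous.

A \emph{filter} will mean an even function $\theta\in C_0^\infty$ with
$0\le\theta\le1$ and $\theta=1$ on $[-N,N]$. By Statement \ref{st1}, $\theta r$ is
the reflection coefficient of a real $v\in\mathcal S$, and
$E[\pm\theta r]=e^{\pm v}$. Letting $\theta\to\chi_N$, we see that
$E[\pm r\chi_N]$ are nonnegative continuous functions with product $1$. So $u_N$
is well defined and continuous.

Statement \ref{st2} also applies when $u$ varies. Suppose that the functions
$u^n$ are uniformly bounded, have a common compact support, and $e^{\pm2u^n}$
converge weakly. Then the solutions of \eqref{sys} converge, locally uniformly
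in $k\in\mathbb C$, to those of the system with the limit coefficients. Hence the
reflection coefficients converge uniformly in a complex neighbourhood of any
finite interval.

In the rest of this section $u\in\mathcal S$ and $\eta=\Im z>0$. Put
$$
f=B/A,\qquad W_u=|A|^2-|B|^2,\qquad X=\frac{|f|^2}{1-|f|^2},\qquad
\gamma=-\log(1-|r|^2).
$$
It follows from \eqref{dirac} that $|f|<1$ and
\begin{equation}\label{ric}
f'=2izf+q(1-f^2),
\end{equation}
\begin{equation}\label{id}
(\log W_u)'=2\eta+4\eta X,\qquad 2q\Re f=4\eta X+(\log(1+X))'.
\end{equation}
For an interval $J=[x_1,x_2]$ define
$$
S_u(J,z)=4\eta\int_JX(t,z)\,dt=\log\frac{W_u(x_2,z)}{W_u(x_1,z)}-2\eta|J|.
$$
By Statement \ref{st1},
\begin{equation}\label{sum}
S_u(\R,z)=-\log|T(z)|^2=\frac1\pi\int\frac{\eta\,\gamma(k)}{|k-z|^2}\,dk.
\end{equation}
For $z=i\kappa$, equation \eqref{ric} becomes
\begin{equation}\label{w}
f=\tanh(u-w),\qquad w'=\kappa\sinh2(u-w),\qquad w(-\infty)=0.
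\end{equation}
In particular, $|w(x)|\le\sup_{t\le x}|u(t)|$.

Let $\mathcal H_x$ be the space of pairs $F=(F_1,F_2)$ with
$F_1\in e^{-ikx}H^2_+$ and $F_2\in e^{ikx}H_-^2$. We equip it with the inner product
$$
Q_r(F,G)=\int\Bigl(F_1\overline{(G_1+\bar rG_2)}+F_2\overline{(G_2+rG_1)}\Bigr)dk
$$
and write $Q_r(F)=Q_r(F,F)$. Spaces of this kind were used by Volberg and
Yuditskii \cite{VY}.

\begin{Statement}\label{st3}
With suprema taken over nonzero $F\in\mathcal H_x$,
\begin{equation}\label{ext}
\begin{gathered}
\sup\frac{|F_1(z)|^2}{Q_r(F)}=\frac{W_u(x,z)}{4\pi\eta},\\
\sup\frac{|F_1(i\eta)+F_2(-i\eta)|^2}{Q_r(F)}
=\frac1\pi\int_{-\infty}^x(A+B)^2(t,i\eta)\,dt.
\end{gathered}
\end{equation}
As $\eta\to0$, the last integral equals $1/(2\eta)+M_u(x)+o(1)$, where
$M_u(x)=x+\int_{-\infty}^x(e^{2u}-1)\,dt$.
\end{Statement}

{\bf Proof.} Write $A,B$ for the values at $(x,k)$ and $A_z,B_z$ for those at
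$(x,z)$. Put
$$
K_1=\frac{i(A\bar A_z-B\bar B_z)}{k-\bar z},\qquad
K_2=\frac{i(\bar B\bar A_z-\bar A\bar B_z)}{k-\bar z}.
$$
The numerator of $K_2$, continued to the lower half-plane, vanishes at $\bar z$.
Hence $K\in\mathcal H_x$. By \eqref{hardy}, $K_2+rK_1$ lies in $e^{ikx}H_+^2$ and
is orthogonal to $F_2$. Further,
$$
\overline{K_1+\bar rK_2}=\frac{-i\bigl((\bar A+rB)A_z-(\bar B+rA)B_z\bigr)}{k-z},
\qquad(\bar A+rB)A-(\bar B+rA)B=1 .
$$
Cauchy's formula therefore gives $Q_r(F,K)=2\pi F_1(z)$. Since
$K_1(z)=W_u/(2\eta)$, the first equality follows.

The map $F\mapsto F^\#=(\bar F_2,\bar F_1)$ is antiunitary on $\mathcal H_x$, so
$Q_r(F,K^\#)=2\pi F_2(\bar z)$. For $z=i\eta$ the second supremum is therefore
$$
\frac{Q_r(K+K^\#)}{4\pi^2}=\frac{K_1(i\eta)+\Re K_2(-i\eta)}\pi .
$$
The functions $A,B$ are real at $i\eta$, and the Lagrange identity for
\eqref{dirac} gives $K_1(i\eta)=\int_{-\infty}^x(A^2+B^2)$ and
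$K_2(-i\eta)=2\int_{-\infty}^xAB$. This proves the second equality.

Finally, by \eqref{dirac} and \eqref{w},
$$
(A+B)(t,i\eta)=\exp\Bigl(u(t)+\eta t+\eta\int_{-\infty}^t(e^{2(w-u)}-1)\,ds\Bigr).
$$
The inner integral has a majorant that is bounded and integrable on
$(-\infty,x]$ and does not depend on $\eta$. The asymptotics follows. \qed

\bigskip
{\bf \S 2. Main theorem.}
\medskip

\begin{Theorem}\label{th1}
Let $u$ be a real bounded function with compact support, and let $N\to\infty$.

{\rm(a)} $u_N\to u$ in $L_2$ on every finite interval.

{\rm(b)} If $u\in C^\alpha(\R)$ with $1/4<\alpha<1/2$, then
$$
\|u_N-u\|_{C(\R)}=O(N^{1/4-\alpha}\log N).
$$
Hence the convergence is uniform for every $\alpha>1/4$.

{\rm(c)} If $u\in W_2^s(\R)$ with $s>1/4$, then $u_N\to u$ almost everywhere.

{\rm(d)} If $\int|u(t+h)-u(t)|^2dt=O(|h|)$, in particular if $u$ has bounded
variation, then $u_N(x)\to u(x)$ at every Lebesgue point. The convergence is
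uniform on every compact set of points of continuity.
\end{Theorem}

{\bf Remark.} We show in \S 3 that the exponent $1/4$ in (b) is exact and that
(c) fails for general bounded $u$. We do not claim that the rate in (b) or the
exponent in (c) is optimal.

\medskip
{\bf Proof of Theorem \ref{th1}.} Let $|u|\le R$. Put
$$
\Omega_\kappa(t)=\kappa\int_0^\infty e^{-\kappa s}|u(t)-u(t-s)|^2ds,\qquad
\delta=\frac1N+\int\Omega_N(t)\,dt,
$$
$$
\Sigma_\kappa(x)=\kappa\int e^{-\eta|t-x|}\Omega_\kappa(t)\,dt,\qquad
J=[x-1/\eta,\,x+1/\eta].
$$
We shall prove that for all $x\in\R$, $|c|\le R$ and $0<\eta\le1/\delta$,
\begin{equation}\label{basic}
|u_N(x)-c|\le C_R\Bigl[\Bigl(\eta\int_J|u-c|^2\Bigr)^{1/2}
+\sqrt{\eta\delta}\,\log\frac{2N}\eta+\sum_\kappa\sqrt{\Sigma_\kappa(x)}\Bigr].
\end{equation}
The sum is over the numbers $\kappa=2^j\eta\le2N$, $j\ge0$. We call
\eqref{basic} the basic inequality. Note that $\eta\le N$.

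Mollify $u$ and replace $\chi_N$ by a filter. The right side of \eqref{basic} is
continuous under this approximation, and so is the left side by Statement
\ref{st2}. It therefore suffices to work, in Steps 1--5, under the following
assumptions:
$$
u\in C_0^\infty,\quad \eta\le N,\quad\eta\delta\le2,\quad
\operatorname{supp}\theta\subset[-N-\eta/2,\,N+\eta/2].
$$
The role of $u_N$ is played by the function $v\in\mathcal S$ with reflection
coefficient $\rho=\theta r$. The symbol $\gamma$ always refers to $u$. We put
$J'=[x-2/\eta,\,x+2/\eta]$.

\step{Step 1 (estimates for the original medium).}

{\it For $\kappa\ge\eta$,
\begin{equation}\label{s1}
\int\frac{\gamma(k)\,dk}{k^2+N^2}\le C_R\delta,\qquad
\frac1\kappa\int_0^\kappa S_u(J',k+i\eta)\,dk\le C_R\Sigma_\kappa(x).
\end{equation}}

Estimates relating logarithmic integrals to oscillations of the coefficient go
back to Bessonov and Denisov \cite{BD}. We give a direct proof of the form needed
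here.

Write \eqref{w} as $w'=\kappa b(t)(u-w)$, where $2\le b\le C_R$. Solving this
linear equation shows that $w(t)$ is the mean of $u(t-s)$, $s>0$, against a
probability density not exceeding $C_R\kappa e^{-2\kappa s}$. Since
$X=\sinh^2(u-w)$, Jensen's inequality gives
$$
X(t,i\kappa)+X(t,2i\kappa)\le C_R\Omega_\kappa(t).
$$
The first estimate now follows from \eqref{sum} with $z=iN$.

For the second, let $\nu(t)=e^{-\eta|t-x|}$. The function
$H(z)=2\Re\int\nu qf\,dt$ is bounded and harmonic. By \eqref{id},
$$
H(z)=\int\bigl(4\Im z\;\nu X-\nu'\log(1+X)\bigr)dt .
$$
Since $|\nu'|\le\eta\nu$, for $\Im z\ge\eta$ we obtain
$$
3\Im z\int\nu X\,dt\le H(z)\le5\Im z\int\nu X\,dt .
$$
Thus $S_u(J',k+i\eta)\le CH(k+i\eta)$. The Poisson formula in the half-plane
$\Im z>\eta$ gives
$\kappa^{-1}\int_0^\kappa H(k+i\eta)\,dk\le CH(2i\kappa)\le C_R\Sigma_\kappa(x)$.

\step{Step 2 (construction of a multiplier).}

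{\it Let $|\xi|<N$ and $d=N-|\xi|$. There are numbers $b\in[d/2,d]$ and
$0<\tau\le C_R\delta N^2/d^2$, and a function $\Psi\in e^{-ik\tau}H^\infty_+$,
such that
$$
0<\Psi(k)\le1\ \ (|k-\xi|<b),\qquad|\Psi(k)|\le e^{-1-\gamma(k)}\ \ (|k-\xi|>b)
$$
for real $k$, while $\Psi(\xi+iy)$ is real and at least $1$ for all $y>0$.}

\smallskip
Put $\omega(s)=1+\gamma(\xi+s)+\gamma(\xi-s)$ and
$$
\Phi(\sigma)=\frac1\pi\int_{-\infty}^\infty
\frac{\sigma\,\omega(\sqrt{b^2+s^2})}{\sigma^2+s^2}\,ds,\qquad\Re\sigma>0.
$$
Then $\Re\Phi$ is the Poisson integral of $\omega(\sqrt{b^2+s^2})$, and
$\Phi(\sigma)/\sigma$ decreases for $\sigma>0$. Define
$$
\tau=\frac{\Phi(b)}b,\qquad\sigma(z)=\sqrt{b^2-(z-\xi)^2},\qquad
\Psi(z)=\exp\bigl(\tau\sigma(z)-\Phi(\sigma(z))\bigr),
$$
with $\Re\sigma(z)>0$ in the upper half-plane. Since
$\Re\sigma(z)\le b+\Im z$, the function $e^{i\tau z}\Psi(z)$ is bounded there.

For $|k-\xi|>b$ the value $\sigma(k)$ is imaginary, and
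$|\Psi(k)|=e^{-\omega(|k-\xi|)}$. The real function $\tau\sigma-\Phi(\sigma)$ is
nonpositive for $0<\sigma\le b$ and nonnegative for $\sigma\ge b$. These two
ranges correspond to $|k-\xi|<b$ and to $z=\xi+iy$.

It remains to choose $b$. We have
$\tau=\frac2\pi\int_b^\infty\omega(s)s^{-1}(s^2-b^2)^{-1/2}ds$. The mean of this
expression over $b\in[d/2,d]$ is at most
$$
2\int_{d/2}^\infty\frac{\omega(s)}{s^2}\,ds
\le\frac4d+10\int\frac{\gamma(k)\,dk}{(k-\xi)^2+d^2}
\le\frac4d+\frac{30N^2}{d^2}\int\frac{\gamma(k)\,dk}{k^2+N^2}.
$$
By \eqref{s1}, a suitable $b$ exists.

\step{Step 3 (comparison of the two media).}

{\it If $\xi,\tau$ are as in Step 2 and $\eta\tau\le1$, then
\begin{equation}\label{s3}
S_v(J,\xi+i\eta)\le S_u(J',\xi+i\eta)+4\eta\tau.
\end{equation}
Moreover, for every finite interval $I$ and $|c|\le R$,
\begin{equation}\label{low}
\int_I(\cosh2(v-c)-1)\,dt\le C_R\Bigl(\int_I|u-c|^2dt+\delta\Bigr).
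\end{equation}}

We compare extremal problems by means of a multiplier, as is done for
Christoffel functions in \cite{MNT}. If $F\in\mathcal H_t$, then
$\widetilde F=(\Psi F_1,\bar\Psi F_2)\in\mathcal H_{t+\tau}$. We claim that
$$
Q_\rho(\widetilde F)\le Q_r(F),\qquad Q_r(\widetilde F)\le Q_\rho(F).
$$
For $|k-\xi|<b$ we have $\rho=r$, and the integrand is multiplied by
$\Psi^2\le1$. For other $k$, the integrands of both $Q_r(F)$ and $Q_\rho(F)$ lie
between $\frac12e^{-\gamma}|F|^2$ and $2|F|^2$, because
$1-|\rho|\ge1-|r|\ge\frac12e^{-\gamma}$. There we also have
$|\Psi|^2\le\frac14e^{-\gamma}$. This proves the claim.

Since $\Psi(z)\ge1$ at $z=\xi+i\eta$, the first equality in \eqref{ext} yields
$$
W_u(t-\tau,z)\le W_v(t,z)\le W_u(t+\tau,z)\qquad(t\in\R).
$$
This implies \eqref{s3}.

Now take $\xi=0$, so that $\tau\le C_R\delta$. For every $y>0$, the passage to
$\widetilde F$ multiplies $F_1(iy)+F_2(-iy)$ by $\Psi(iy)\ge1$. Use the second
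equality in \eqref{ext} and let $y\to0$. We get
$M_u(t-\tau)\le M_v(t)\le M_u(t+\tau)$. Thus $|M_v-M_u|\le e^{2R}\tau$. The same
argument applies to $-u$ and $-v$. Therefore
$$
\Bigl|\int_I(e^{\pm2v}-e^{\pm2u})\,dt\Bigr|\le C_R\delta,
$$
and \eqref{low} follows.

\step{Step 4 (a pointwise estimate).}

{\it For every real $v\in\mathcal S$ and every real $c$,
\begin{equation}\label{s4}
|v(x)-c|\le C\eta\int_J|\sinh2(v-c)|\,dt
+C\int_0^\infty\min\Bigl(1,\sqrt{S_v(J,k+i\eta)}\Bigr)\frac{k\,dk}{k^2+\eta^2}.
\end{equation}}

We use the exponential representation of a Green function, as in the trace
formulas of Gesztesy and Simon \cite{GS}. In this step $q=v'$, and $f,X$ refer to
$v$. Choose $x_1\in[x-1/\eta,x]$ and $x_2\in[x,x+1/\eta]$. Let $f_\mp$ solve
$$
f_\mp'=\pm2izf_\mp+q(1-f_\mp^2),\qquad f_-(x_1)=0,\quad f_+(x_2)=0 .
$$
At the point $x$ these functions are analytic in $z$ for $\Im z\ge0$. They
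satisfy $|f_\pm|\le\tanh\int_J|q|$, and $f_\pm=O(1/|z|)$ by integration by parts.
Put
$$
m_\pm=\frac{1-f_\pm(x,z)}{1+f_\pm(x,z)},\qquad\Lambda(z)=\log\frac{m_-+m_+}2 .
$$
Then $\Re m_\pm>0$, $\Lambda(z)=O(1/|z|)$ and
$\Lambda(-\bar z)=\overline{\Lambda(z)}$. Hence
\begin{equation}\label{lam}
\Lambda(i\eta)=\frac2\pi\int_0^\infty\frac{k\,\Im\Lambda(k)}{k^2+\eta^2}\,dk.
\end{equation}

For real $z=k$, both $f_-$ and $\bar f_+$ solve \eqref{ric}. The flow of this
equation preserves the hyperbolic metric $|df|/(1-|f|^2)$. So the distance $D(k)$
between $f_-$ and $\bar f_+$ does not depend on the point of $J$, and
$$
|\sin\Im\Lambda(k)|\le\Bigl|\frac{m_--\bar m_+}{m_-+m_+}\Bigr|=\tanh D(k).
$$
In particular, $|\Im\Lambda(k)|\le\frac\pi2\min(1,D(k))$.

The function $f=f(t,k+i\eta)$ solves the same equation with the additional term
$-2\eta f$. Consequently,
$$
D(k)\le\operatorname{artanh}|f(x_1)|+\operatorname{artanh}|f(x_2)|
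+2\eta\int_J\frac{|f|}{1-|f|^2}\,dt.
$$
We have $\operatorname{artanh}|f|\le|f|/(1-|f|^2)\le\sqrt X+X$. So the mean of
$D(k)$ over $x_1,x_2$ is at most $C(\sqrt S+S)$, where $S=S_v(J,k+i\eta)$. By
\eqref{lam}, the mean of $|\Lambda(i\eta)|$ is bounded by the last term of
\eqref{s4}.

For $z=i\eta$ write $f_\pm=\tanh(v-w_\pm)$. Then $w_\mp'=\pm\eta\sinh2(v-w_\mp)$,
$w_-(x_1)=v(x_1)$ and $w_+(x_2)=v(x_2)$. Since $\sinh$ is increasing,
$|w_--c|'\le\eta|\sinh2(v-c)|$ almost everywhere. The same holds for $w_+$ in the
backward direction. Thus
$$
|w_\pm(x)-c|\le|v(x_1)-c|+|v(x_2)-c|+\eta\int_J|\sinh2(v-c)|\,dt.
$$
Finally,
$\Lambda(i\eta)=-2v(x)+\log\frac12\bigl(e^{2w_-(x)}+e^{2w_+(x)}\bigr)$, and the
logarithm lies between $2w_-(x)$ and $2w_+(x)$. Averaging over $x_1,x_2$ gives
\eqref{s4}.

\step{Step 5 (proof of the basic inequality).}

{\it Inequality \eqref{basic} holds with $v$ in place of $u_N$.}

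\smallskip
Put $\mu=\sqrt{\eta\delta}$, so that $\sqrt{\eta/N}\le\mu\le\sqrt2$. We use
$|\sinh t|\le\sqrt{2Y}+Y$, where $Y=\cosh t-1$. By \eqref{low}, the first term in
\eqref{s4} is at most $C_R\bigl[(\eta\int_J|u-c|^2)^{1/2}+\mu\bigr]$.

Next we show that for $k\ge0$,
\begin{equation}\label{s5}
\min\Bigl(1,\sqrt{S_v(J,k+i\eta)}\Bigr)\le
C_R\min\Bigl(1,\frac{\mu N}{|N-k|}\Bigr)+\chi_N(k)\sqrt{S_u(J',k+i\eta)}.
\end{equation}
For $k<N$, Step 2 gives $\eta\tau\le C_R\mu^2N^2/(N-k)^2$. If $\eta\tau\le1$, we
apply \eqref{s3}; otherwise \eqref{s5} is trivial. It is also trivial for
$0\le k-N\le\mu N$. If $k-N>\mu N\ge\eta$, then the distance from $k$ to the
support of $\rho$ is at least $(k-N)/2$. Formula \eqref{sum} for $v$ and
\eqref{s1} then give
$$
S_v(\R,k+i\eta)\le\frac{C\eta}{(k-N)^2}\int_{-2N}^{2N}\gamma
\le C_R\frac{\mu^2N^2}{(k-N)^2}.
$$

Integrate \eqref{s5} against $k\,dk/(k^2+\eta^2)$. On the intervals $[0,N/2]$,
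$[N/2,2N]$ and $[2N,\infty)$, the first term contributes at most
$C_R\mu\log(2N/\eta)$, $C_R\mu\log(e+1/\mu)$ and $C_R\mu$, respectively. Since
$1/\mu\le\sqrt{N/\eta}$, the total is at most $C_R\mu\log(2N/\eta)$. For the
second term, split the range at the points $2^j\eta$ and apply the
Cauchy--Schwarz inequality and \eqref{s1}. This gives
$C_R\sum_\kappa\sqrt{\Sigma_\kappa(x)}$. Step 5 is complete.

\medskip
Passing to the limit, we obtain \eqref{basic}, and also \eqref{low} with $u_N$ in
place of $v$, for every bounded $u$ with compact support.

\step{Step 6 (proof of convergence).}

(a) We have $\delta\to0$ by the continuity of translation in $L_2$. Divide the
given interval into $m$ equal parts. On each part apply \eqref{low} with $c$
equal to the mean of $u$, and use $\cosh2t-1\ge2t^2$. Let $N\to\infty$ and then
$m\to\infty$.

(b) Here $\Omega_\kappa=O(\kappa^{-2\alpha})$ uniformly and
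$\delta=O(N^{-2\alpha})$. Take $\eta=\sqrt N$ and $c=u(x)$. Then $\eta\delta\le1$
for large $N$, and $\Sigma_\kappa=O(\kappa^{1-2\alpha}/\eta)$. The three terms in
\eqref{basic} are $O(N^{-\alpha/2})$, $O(N^{1/4-\alpha}\log N)$ and
$O(N^{1/4-\alpha})$.

(c) We may assume $s<1/2$. Then $\int\Omega_\kappa=O(\kappa^{-2s})$. For
$2^n\le N<2^{n+1}$ take $\eta=2^{n/2}$ and $c=u(x)$. The first term in
\eqref{basic} tends to zero at Lebesgue points, and the second is
$O(n2^{n(1/4-s)})$. The third is at most
$G_n=\sum_{\kappa\le2^{n+2}}\sqrt{\Sigma_\kappa}$. Since
$\int\Sigma_\kappa\,dx=O(\kappa^{1-2s}/\eta)$, we get
$\|G_n\|_2=O(2^{n(1/4-s)})$. Hence $G_n\to0$ almost everywhere.

(d) Here $\delta=O(1/N)$. Take $\eta=\eps N$ with a small fixed $\eps$, and
$c=u(x)$. The sum in \eqref{basic} has a fixed number of terms. Since
$\eta\le\kappa\le2\eta/\eps$, each of them satisfies
$$
\Sigma_\kappa(x)\le\frac{C\eta}\eps\int e^{-\eta|t-x|/2}|u(t)-c|^2dt.
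$$
This bound and the first term in \eqref{basic} tend to zero at Lebesgue points,
and uniformly on compact sets of points of continuity. The remaining term is
$O(\sqrt\eps\log(2/\eps))$, and $\eps$ is arbitrary. The theorem is proved. \qed

\bigskip
{\bf \S 3. The case of less smooth impedances.}
\medskip

Both examples below use one effect. Rapid oscillations of $u$ delay the waves of
lower frequency. Truncation removes the oscillations from the reconstruction,
but the delay remains in the data. It can focus a weak wave packet into a peak,
or it can displace a fine structure.

\begin{Theorem}\label{th2}
{\rm(a)} There is a real $u\in C^{1/4}(\R)$, supported in $[0,1]$, such that
$\limsup_{N\to\infty}|u_N(x)-u(x)|>0$ on a dense $G_\delta$ subset of $[1/2,1]$.

{\rm(b)} There is a real bounded $u$, supported in $[0,1]$, such that $u_N$
diverges on a set of positive measure.
\end{Theorem}

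{\bf Proof of (a).} Fix a real $u^0\in C_0^\infty(0,1)$, a point $x_0\in(1/2,1)$,
and a small absolute constant $a>0$ to be chosen in Step 3. Put
$$
\eps=\sqrt a\,N^{-1/4},\qquad \ell=N\eps^2=a\sqrt N,\qquad k=N\la,\qquad
h(\la)=\frac{\la}{4-\la^2}.
$$
Since $h''>0$ on $(0,2)$, the map $\la\mapsto s=-h'(\la)$ takes $[1/4,3/4]$
diffeomorphically onto an interval $I$. On $I$ define $\Theta(s)=\la s+h(\la)$.
Then $\Theta'(s)=\la$ and $\Theta''<0$.

Fix a real $b\in C_0^\infty(\operatorname{int}I)$ with $b=|\Theta''|^{1/2}$ where
$\Theta'\in[1/3,2/3]$, and a real $\varphi\in C_0^\infty(0,1/2)$ with
$\|\varphi\|_2=1$. Consider $u=u^0+w$, where
$$
w(x)=\frac\eps2\varphi(x)\sin4Nx+\eps\frac{b(s)}{\Theta'(s)}\sin2\ell\Theta(s),
\qquad s=\frac{N(x-x_0)}\ell .
$$
The second term is a chirp; for chirps in nonlinear Fourier analysis see
\cite{MTT}. It is supported in the interval $[x_1,x_2]$ where $s\in I$, which has
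length $O(N^{-1/2})$ and lies in $(1/2,1)$ for large $N$. Also
\begin{equation}\label{size}
|w|\le CN^{-1/4},\qquad|w'|\le CN^{3/4}.
\end{equation}
In Steps 1--3 the constants in $O(\cdot)$ are absolute. The symbol $o(1)$ refers
to $N\to\infty$ with $u^0,x_0,a$ fixed, uniformly in $\la$.

\step{Step 1 (approximate diagonalization).}

In the variables $(e^{-ikx}\psi_1,e^{ikx}\psi_2)$, system \eqref{dirac} has the
matrix $\left(\begin{smallmatrix}0&\bar V\\V&0\end{smallmatrix}\right)$ with
$V=qe^{2ikx}$. Its transfer matrix $\mathcal T$ over $[0,1]$ satisfies
$r=-\mathcal T_{21}/\mathcal T_{22}$ and $1-|r|^2=|\mathcal T_{22}|^{-2}$. Put
$$
U(F)=(1-|F|^2)^{-1/2}\begin{pmatrix}1&F\\\bar F&1\end{pmatrix},\qquad
\Delta(\vartheta)=\operatorname{diag}(e^{i\vartheta},e^{-i\vartheta}).
$$

{\it Let $F\in C^1[t_1,t_2]$, $|F|\le1/2$, $\mathcal R=F'-\bar V+VF^2$ and
$\varrho=\int|\mathcal R|$. Then the transfer matrix over $[t_1,t_2]$ is
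\begin{equation}\label{diag}
U(F(t_2))\bigl[\Delta(\vartheta)+O(e^{C\varrho}-1)\bigr]U(F(t_1))^{-1},\qquad
\vartheta=-\Im\int VF .
\end{equation}}

Indeed, the substitution of Harris--Lutz type \cite{HL} with the matrix $U(F)$
gives a system with the matrix
$\operatorname{diag}(-i\Im VF,\,i\Im VF)+O(|\mathcal R|)$. It remains to apply
Gronwall's inequality.

If $F=fe^{-2ikx}$, then $|\mathcal R|=|f'-2ikf-q(1-f^2)|$ and
$\vartheta=-\int q\Im f$.

\step{Step 2 (the reflection coefficient).}

{\it There is a number $\rho_0<1$, depending only on $u^0$, such that for large $N$
$$
|r|\le\rho_0\quad(|\la|<N^{-1/8}),\qquad |r|\le Ca\quad(N^{-1/8}\le|\la|\le3/2).
$$
For $1/3\le\la\le2/3$,
\begin{equation}\label{refl}
r(k)e^{-2ikx_0}=\sqrt\pi\,a\zeta+O(a^2),
\end{equation}
where $|\zeta|=1$ and $\zeta$ does not depend on $\la$.}

\smallskip
By symmetry we may assume $\la\ge0$. First let $N^{-1/8}\le\la\le3/2$.

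On $[0,x_1]$ we have $q=(u^0)'+p+O(\eps)$, where
$p=\eps N\varphi\,(e^{4iNx}+e^{-4iNx})$. For a sum
$Z=\sum_jc_j(x)e^{4ijNx}$ over odd $j$, put
$$
\mathcal IZ=\sum_j\frac{c_j(x)e^{4ijNx}}{iN(4j-2\la)} .
$$
Here $|4j-2\la|\ge1$. Take $f=f_0+f_1+f_3$ with
$$
f_0=-\frac{(u^0)'}{2ik},\qquad f_1=\mathcal Ip,\qquad f_3=-\mathcal I(pf_1^2).
$$
Then $|f_0|+|f_0'|\le C(u^0)N^{-7/8}$, $f_1=O(\eps)$ and $f_3=O(\eps^3)$. Moreover,
$$
f'-2ikf=(u^0)'+p-pf_1^2+o(1),\qquad p(f^2-f_1^2)=O(N\eps^5)+o(1)=o(1).
$$
Thus $\varrho=o(1)$. Direct calculation gives $\int pf_1=-i\ell h(\la)+o(1)$. Also
$\int|pf_3|=O(N\eps^4)=O(a^2)$ and $\int|pf_0|=o(1)$. So the transfer matrix over
$[0,x_1]$ is $\Delta(\ell h(\la)+O(a^2))+o(1)$. On $[x_2,1]$ the choice $f=f_0$
shows that the transfer matrix is the identity up to $o(1)$.

On $[x_1,x_2]$ we use the variable $s$. Up to a term with $L_1$ norm $o(1)$,
which we omit, the coefficient is
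$$
V=e^{2ikx_0}a\sqrt\ell\,b(s)\bigl(e^{i\ell\phi}+e^{i\ell(\phi+4\Theta)}\bigr),
\qquad\phi=2(\la s-\Theta(s)).
$$
The second phase has derivative $2(\la+\Theta')\ge1/2$. Let $s_\la\in I$ minimize
$|\phi'|$, and put $\varsigma=\sqrt\ell\,|s-s_\la|$. Define $G=\int_{-\infty}^sV$
for $s<s_\la$ and $G=-\int_s^\infty V$ for $s>s_\la$. Van der Corput's estimates
give $|G|\le Ca/(1+\varsigma)$.

Apply \eqref{diag} on each side of $s_\la$ with $F=\bar G$. Then
$\varrho=\int|V||G|^2ds=O(a^3)$, and the transfer matrix over $[x_1,x_2]$ is
$$
\Delta(\vartheta_+)\left[\begin{pmatrix}1&\int\bar V\\ \int V&1\end{pmatrix}
+O(a^2)\right]\Delta(\vartheta_-)+o(1),\qquad
\vartheta_-=-\Im\int_{s<s_\la}V\bar G\,ds .
$$
Multiplying the three transfer matrices and using $\int V=O(a)$, we obtain
\begin{equation}\label{r2}
r=-e^{2i\ell h(\la)+2i\vartheta_-}\int V\,ds+O(a^2)+o(1).
\end{equation}
In particular, $|r|\le Ca$ for large $N$.

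Now let $1/3\le\la\le2/3$. Then $\phi'(s_\la)=0$, $\phi(s_\la)=-2h(\la)$ and
$\phi''(s_\la)=2b^2(s_\la)$. By stationary phase,
$$
\int V\,ds=e^{2ikx_0}\sqrt\pi\,a\,e^{i\pi/4}e^{-2i\ell h(\la)}+o(1).
$$
For $\varsigma\ge1$, two integrations by parts give
$$
G=e^{2ikx_0}\frac{a\,b\,e^{i\ell\phi}}{i\sqrt\ell\,\phi'}
+O(a\varsigma^{-3}+a\ell^{-1/2}).
$$
The remainder contributes $O(a^2)$ to $\vartheta_-$, and so does the region
$\varsigma<1$. The same holds for the product of the leading term of $\bar G$
with the second exponential in $V$: integrate by parts, using $\Theta'\ge1/4$.
Since $b^2/\phi'=\frac1{2(s-s_\la)}+O(1)$, we find
$$
\vartheta_-=-a^2\int_{s<s_\la-\ell^{-1/2}}\frac{b^2}{\phi'}\,ds+O(a^2)
=\frac{a^2}4\log\ell+O(a^2).
$$
Substitution in \eqref{r2} gives \eqref{refl} with
$\zeta=-e^{i\pi/4}\ell^{ia^2/2}$.

For $0\le\la<N^{-1/8}$ use the same substitutions without $f_0$. Then
$\varrho\le C+C\|(u^0)'\|_1$ on each interval. So $\mathcal T$ is bounded by a
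constant depending only on $u^0$, which gives $\rho_0$.

\step{Step 3 (a peak in the reconstruction).}

{\it There are absolute constants $C_1,c_1>0$ such that, for all large $N$, the
oscillation of $u_N$ on the interval $|x-x_0|\le C_1/N$ is at least $c_1$.}

\smallskip
Let $\theta$ be a filter supported in $[-3N/2,3N/2]$, let $\rho=\theta r$, and let
$v$ be the corresponding function. All norms here are taken in the variable $\la$.
Write $\rho=\rho^1+\rho^2$, where $\rho^2$ is the part with $|\la|<N^{-1/8}$.

The projection $P_-$ is bounded in $L_2$ and in $L_4$, and $|\rho^1|\le Ca$. For
small $a$, the Neumann series shows that the solution $g^1$ of \eqref{mar} with
data $\rho^1$ satisfies $\|g^1\|_2+\|g^1\|_4\le Ca$. The solution $g$ with data
$\rho$ then satisfies
$$
\|g-g^1\|_2\le(1-\|\rho\|_\infty)^{-1}\|\rho^2(1+g^1)\|_2=o(1),
$$
uniformly in $x$ and $\theta$. The same is true for $-\rho$. Thus, for the medium
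$v$, we have $\|Ae^{ikx}-1\|_2\le Ca$. Also $\|\rho\|_2\le Ca$.

Put $Y(s)=v(x_0+s/N)$. Formula \eqref{q} gives
$$
Y'(s)=-\frac1\pi\int\rho(N\la)e^{-2iN\la x_0}e^{-2i\la s}\,d\la+O(a^2),
\qquad|Y'|\le Ca.
$$
Fix $\beta\in\mathcal S$ such that the function $\int\beta(s)e^{-2i\la s}ds$ is
nonnegative, is supported in $[1/3,2/3]$, and has integral $1$. By \eqref{refl},
$$
\Bigl|\int\beta'(s)(Y(s)-Y(0))\,ds\Bigr|=\Bigl|\int\beta Y'\,ds\Bigr|
\ge\frac a{\sqrt\pi}-Ca^2\ge\frac a2
$$
if $a$ is small enough. We now fix $a$.

Since $|Y(s)-Y(0)|\le Ca|s|$, the region $|s|>C_1$ contributes at most $a/4$ for a
suitable $C_1$. Hence
$\max_{|s|\le C_1}|Y(s)-Y(0)|\ge c_1:=a/(4\|\beta'\|_1)$. Let $\theta\to\chi_N$ and
apply Statement \ref{st2}.

\step{Step 4 (construction of the example).}

Let $(\xi_j)$ be a dense sequence in $(1/2,1)$. Starting with $u^0=0$, define
$u^j=u^{j-1}+w_j$, where $w_j$ is the function $w$ above with $x_0=\xi_j$ and
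$N=N_j\ge2N_{j-1}$.

As $N_j\to\infty$, the oscillation of $u^j$ on $|x-\xi_j|\le C_1/N_j$ tends to
zero. By Step 3, for large $N_j$ this interval contains a point $y_j$ with
$|u^j_{N_j}(y_j)-u^j(y_j)|>c_1/3$. By \eqref{size} and Statement \ref{st2}, we can
also take $N_j$ so large that the earlier inequalities persist:
$$
|u^j_{N_i}(y_i)-u^j(y_i)|>c_1/3\qquad(i\le j).
$$
The limit $u=\sum w_j$ satisfies
$$
|u(x)-u(y)|\le C\sum_j\min\bigl(N_j^{-1/4},\,N_j^{3/4}|x-y|\bigr)\le C|x-y|^{1/4},
$$
and $|u_{N_i}(y_i)-u(y_i)|\ge c_1/3$ for all $i$. The sets
$O_i=\{x:|u_{N_i}(x)-u(x)|>c_1/4\}$ are open, and every tail of $(y_i)$ is dense
in $[1/2,1]$. By Baire's theorem, $\bigcap_n\bigcup_{i\ge n}O_i$ meets $[1/2,1]$
in a dense $G_\delta$ set. Part (a) is proved.

\medskip
{\bf Proof of (b).} Put $\sigma_j=(\cosh2-1)/(2j+2)$ and
$$
\mathcal E=(1/2,1)\cap\bigcup_{n\ge10}
\{x:\operatorname{dist}(x,2^{-n}\mathbb Z)<8\cdot4^{-n}\}.
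$$
Then $|\mathcal E|\le1/32$.

For every $x\in(1/2,1)$ we have $x-\sigma_j\in\mathcal E$ for infinitely many $j$.
Indeed, for large $n$ choose $y\in2^{-n}\mathbb Z$ with $2^{-n}\le x-y<2^{1-n}$,
and take the least $j$ with $\sigma_j\le x-y$. Then
$0\le x-y-\sigma_j<\sigma_{j-1}-\sigma_j\le2\sigma_j^2<8\cdot4^{-n}$.

Let $u=\operatorname{sign}\sin\nu_jx$ on
$I_j=[\frac12-\frac1{2j},\frac12-\frac1{2j+2})$, $j\ge1$. Let $u=1$ on
$\mathcal E$ and $u=0$ elsewhere. We choose the frequencies $\nu_j$ by induction.

Suppose that $\nu_1,\dots,\nu_j$ are fixed. As $\inf_{i>j}\nu_i\to\infty$, both
$e^{2u}$ and $e^{-2u}$ converge weakly to $\cosh2$ on $\bigcup_{i>j}I_i$. Stretch
this interval by the factor $\cosh2$. This shows that the limit system
\eqref{sys} has the same reflection coefficient as the function $u^{(j)}$ that
equals $u$ on $I_1\cup\dots\cup I_j$, equals $1$ on $\mathcal E+\sigma_j$, and
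vanishes elsewhere.

By Theorem \ref{th1}(a), choose $N_j>j$ with
$\|u^{(j)}_{N_j}-u^{(j)}\|_{L_2[0,1]}<2^{-j}$. By Statement \ref{st2}, we also
have $\|u_{N_j}-u^{(j)}_{N_j}\|_{L_2[0,1]}<2^{-j}$ as soon as all $\nu_i$, $i>j$,
exceed a certain threshold. Choose each subsequent frequency above all the
thresholds obtained so far.

For the resulting $u$ we have $u_{N_j}-u^{(j)}\to0$ almost everywhere on $[0,1]$.
Hence $\limsup u_N(x)\ge1$ for almost every $x\in(1/2,1)$. On the other hand, by
Theorem \ref{th1}(a), a subsequence of $u_N$ tends to $0$ almost everywhere on
$(1/2,1)\setminus\mathcal E$. Thus $u_N$ diverges almost everywhere on this set.
The theorem is proved. \qed

\end{document}
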